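# Uniformity testing in the shuffle model: a phase transition at an honest majority

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known private-coin, robustly shuffle-private uniformity testers on a domain of size $k$ use about $k^{3/4}$ users. We show that the exponent $3/4$ can be lowered if and only if more than half of the users are assumed honest. For an honest fraction $\gamma>1/2$ we give a protocol with exponent $(1+\gamma)/(1+2\gamma)$. For $\gamma\le 1/2$ we prove that $k^{3/4}/(\alpha\varepsilon)$ users are necessary up to a constant, even under approximate privacy. We also determine the public-coin complexity and the private-coin single-message complexity up to constant factors.

## 1. Introduction

### Model

We use the model of Balcer, Cheu, Joseph and Mao [BCJM] and of Canonne and Lyu [CL]. Each of $n$ users holds an independent sample from a distribution $p$ on $[k]$. Every user applies the same randomizer, which outputs a finite multiset of messages from a countable alphabet. The analyzer sees the union of these multisets.

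A *tester* accepts with probability at least $2/3$ if $p$ is the uniform distribution $u$. It rejects with probability at least $2/3$ if $d_{TV}(p,u)>\alpha$. Accuracy is required when all users are honest.

A protocol is *$(\varepsilon,\delta,\gamma)$-robust* if, whenever $\lfloor\gamma n\rfloor\le m\le n$, the union of the messages of $m$ users is $(\varepsilon,\delta)$-differentially private (DP). In a *public-coin* protocol all parties share a random string, and privacy must hold for each value of it. A *private-coin* protocol has no shared randomness.

Throughout, $\alpha,\varepsilon\in(0,1]$ and $|v|$ is the Euclidean norm. When $0<\delta<1$ we write $\ell=\ln(4/\delta)$.

### Best previous results

Improving on [BCJM], Canonne and Lyu gave two robust private-coin testers, one of them single-message, with
$$n=O\Big(\frac{k^{3/4}\sqrt\ell}{\alpha\varepsilon}+\frac{\sqrt k}{\alpha^2}\Big).\tag{1}$$
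Cheu and Yan [CY] (see also [Che]) then achieved $\delta=0$ with
$$n=O\Big(\frac{k^{3/4}}{\alpha\varepsilon}+\frac{\sqrt k}{\alpha^2}\Big)\quad\text{for private coins,}\tag{2}$$
$$n=O\Big(\frac{k^{2/3}}{\alpha^{4/3}\varepsilon^{2/3}}+\frac{\sqrt k}{\alpha\varepsilon}+\frac{\sqrt k}{\alpha^2}\Big)\quad\text{for public coins.}\tag{3}$$

The lower bound of [BCJM], which builds on Amin, Joseph and Mao [AJM], is for $\delta=0$ and $\gamma=1/3$. It is the expression in (3) with $1/(\alpha\varepsilon)$ in place of $\sqrt k/(\alpha\varepsilon)$.

Theorem A.1 of [CL] states that (2) is optimal for $\delta=0$ and $\gamma=1/3$. Its argument runs a hypothetical better tester only at parameters where the two terms of (2) coincide. It therefore excludes an improvement valid at all parameters at once, but does not give a $k^{3/4}$ bound for fixed $\alpha,\varepsilon$. The later paper [CS] lists the bound of [BCJM] as the best known for both kinds of coins, and the exact complexity as open. For single-message protocols, [CL] prove a lower bound of order $k^{3/4}/\alpha$ when $\delta$ is small in terms of the message length.

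Without robustness, central-model mechanisms can be emulated by shuffling [BEGI]. So for multi-message protocols the case of interest is $\gamma<1$.

### New results

**Theorem 1 (a better tester).** For $k\ge2$, $\gamma\in[1/2,1]$ and $\delta\in(0,1)$, there is a private-coin $(\varepsilon,\delta,\gamma)$-robust tester with
$$n=O\left(\frac{\sqrt k}{\alpha^2}+\Big(\frac{k^{1+\gamma}\,\ell}{\alpha^{4\gamma}\varepsilon^{2}}\Big)^{\frac1{1+2\gamma}}+\frac{k^{1-\gamma/2}\sqrt\ell+\sqrt k\,\ell}{\alpha\varepsilon}\right).$$
The constant is absolute. Each user sends $O(k\log(n/\delta))$ messages of $O(\log n)$ bits.

The middle term is a weighted geometric mean of the two terms of (1), so this bound is never worse than (1) when $\ell\le\sqrt k$. For every $\gamma>1/2$, its exponent of $k$ is $(1+\gamma)/(1+2\gamma)<3/4$, a polynomial improvement on both (1) and (2).

**Theorem 2 (private-coin lower bounds).** Let $k\ge4$, and consider a private-coin $(\varepsilon,\delta,\gamma)$-robust tester.

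(a) If $\gamma\le1/2$, $\alpha\le1/8$ and $\delta\le\varepsilon/\sqrt k$, then
$$n\ge \frac{k^{3/4}}{91\,\alpha\varepsilon}.$$

(b) If $1/2<\gamma<1$, $\alpha\le(1-\gamma)/40$ and $\delta\le\varepsilon^2/k$, then for every $0<\theta<\ln\gamma/\ln(1-\gamma)$,
$$n=\Omega_{\gamma,\theta}\left(\Big(\frac{k^{2+\theta}}{\alpha^4\varepsilon^{2+2\theta}}\Big)^{\frac1{3+\theta}}\right).$$

**Theorem 3 (public coins).** Let $k\ge2$, $0<\gamma<1$, $\alpha\le(1-\gamma)/40$ and $\delta\le\varepsilon/\sqrt k$. Every public-coin $(\varepsilon,\delta,\gamma)$-robust tester has
$$n=\Omega_\gamma\Big(\frac{k^{2/3}}{\alpha^{4/3}\varepsilon^{2/3}}+\frac{\sqrt k}{\alpha\varepsilon}\Big).$$

**Theorem 4 (one message).** Let $k\ge4$, $\alpha\le1/8$ and $0<\delta\le(\varepsilon/k)^3$. Every private-coin single-message tester whose shuffled output is $(\varepsilon,\delta)$-DP, robust or not, has
$$n=\Omega\Big(\min\Big\{\frac{k^{3/4}\sqrt\ell}{\alpha\varepsilon},\ \frac{k^{3/2}}{\alpha^2\varepsilon^2}\Big\}\Big).$$

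Combined with the non-private bound $\Omega(\sqrt k/\alpha^2)$ [Pan], these theorems have the following consequences in their stated ranges.

- Bound (2) is optimal for $\gamma\le1/2$, and (3) is optimal for every fixed $\gamma<1$. This answers the question in [CL] of tight, direct lower bounds under approximate privacy.
- Private coins are polynomially worse than public coins for every $\gamma<1$.
- With one message, the better of (1) and the locally private tester [CL, Theorem 4.3] is optimal, including the factor $\sqrt\ell$.

For small constant $\alpha$, constant $\varepsilon$, and $\delta=k^{-2}$, the private-coin exponents of $k$ are:

| Honest fraction $\gamma$ | $\le1/2$ | $2/3$ | $3/4$ | $9/10$ | $\to1$ |
|---|---|---|---|---|---|
| Previous upper bound | 0.75 | 0.75 | 0.75 | 0.75 | 0.75 |
| Upper bound, Theorem 1 | no change | 0.714 | 0.700 | 0.679 | $\to2/3$ |
| Lower bound, Theorem 2 | 0.75 | 0.703 | 0.688 | 0.672 | $\to2/3$ |

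**Limitations.** For $1/2<\gamma<1$ our upper and lower exponents do not match. Theorem 1 needs $\delta>0$, and it uses a fixed matrix obtained by the probabilistic method. Its protocol is tuned to $\gamma$, and by Theorem 2(a) any improvement must rely on an honest majority. The lower bounds use the model's assumption that all users run the same randomizer.

## 2. The protocol: proof of Theorem 1

Public coins let users agree on a few random linear measurements of $p$, and releasing few measurements needs little noise. We replace this agreement by *jamming*. The users securely aggregate $O(k)$ fixed measurements, and each user independently destroys each measurement with small probability.

If a fraction $\pi$ of the measurements survives all $n$ users, then a fraction $\pi^\gamma$ survives the honest ones. The noise variance can shrink by a factor $\pi^\gamma$, while the signal-to-noise ratio of the test loses only $\pi^{1/2}$. This is a gain exactly when $\gamma>1/2$.

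### 2.1 Tools

**Secure summation** [IKOS, BBGN]. For $q,m\ge2$ and $\zeta\in(0,1)$ there is $s=O(\log(qm/\zeta))$ with the following property. Suppose each of $m$ users splits a value $y_i\in\mathbb Z_q$ into $s$ uniformly random shares with sum $y_i$. Then the multiset of all shares is within total variation distance $\zeta$ of a law that depends only on $\sum_i y_i$.

**Advanced composition** [DRV]. For any $\ell>0$, the composition of at most $t$ mechanisms, each $\varepsilon_1$-DP, is $(\varepsilon_1\sqrt{2t\ell}+t\varepsilon_1(e^{\varepsilon_1}-1),\,e^{-\ell})$-DP.

We also need a Kashin-type matrix. Similar families underlie the derandomized domain compression of [ACHST].

**Lemma 1.** There are absolute constants $C_0\ge1000$ and $C_1$ such that, for each $k$ and $D=C_0k$, some $A\in\{\pm1\}^{D\times k}$ satisfies:

1. for every $v\in\mathbb R^k$, at least $D/24$ indices $j$ have $(Av)_j^2\ge|v|^2/2$;
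2. $\|A\|_{op}^2\le C_1D$.

*Proof.* Take independent uniform signs. A random row $a$ has $\mathbb E\langle a,v\rangle^2=|v|^2$ and $\mathbb E\langle a,v\rangle^4\le3|v|^4$. By Paley–Zygmund, the set $\{a:\langle a,v\rangle^2\ge|v|^2/2\}$ has probability at least $1/12$.

These sets are unions of two half-spaces, so they form a class of VC dimension $O(k)$. The expected uniform deviation of their empirical frequencies is $O(\sqrt{k/D})$ [Ver, Theorem 8.3.23]. For a large integer $C_0$, property 1 therefore holds with probability at least $3/4$. So does property 2 for large $C_1$, by the standard bound $\|A\|_{op}=O(\sqrt D+\sqrt k)$ [Ver, Theorem 4.4.5]. ∎

The matrix is fixed once and works for every $p$, so it is not shared randomness.

### 2.2 Description

Let $\pi\in[1/k,1]$ be a parameter, chosen in §2.5. Put
$$L=\pi D,\qquad t=\lceil21D\pi^\gamma+\ell\rceil,\qquad \varepsilon_0=\frac{\varepsilon}{6\sqrt{t\ell}},\qquad \sigma=\frac{\sqrt6}{\varepsilon_0}.$$
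For a large absolute constant $C$, take
$$n=\Big\lceil C\Big(\frac{\sqrt k}{\alpha^2\sqrt\pi}+\frac{\sigma k^{1/4}}{\alpha\pi^{1/4}}\Big)\Big\rceil.\tag{4}$$
Set $m=\lfloor\gamma n\rfloor\ge n/3$, $H=n+\lceil\sigma\sqrt{200D}\rceil$, $q=100D(2H+1)$ and $\zeta=\delta/(16D)$.

We distribute the noise as in [BBGN]. Let $\nu$ be the law of the difference of two independent negative binomial variables, each with generating function
$$\Big(\frac{1-e^{-\varepsilon_0}}{1-e^{-\varepsilon_0}z}\Big)^{1/m}.$$
A sum of $m$ independent draws from $\nu$ is discrete Laplace, with mass proportional to $e^{-\varepsilon_0|z|}$ at $z\in\mathbb Z$. A sum of $n$ draws has mean zero and variance at most $2n/(m\varepsilon_0^2)\le\sigma^2$.

**Randomizer, on input $x$.**

1. Choose a group $b\in\{1,2\}$ uniformly and send it.
2. Independently for each row $j\in[D]$, with probability $1-\pi^{1/n}$, *jam* the row by drawing $(y_{j1},y_{j2})$ uniformly from $\mathbb Z_q^2$. Otherwise set $y_{jc}=\mathbf 1[c=b]A_{jx}+\xi_{jc}\bmod q$ for $c=1,2$, with independent $\xi_{jc}\sim\nu$.
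3. Split each $y_{jc}$ into $s$ shares as in secure summation, and send them with label $(j,c)$.

**Analyzer.** Compute the group sizes $n_1,n_2$. For each label compute the sum $Y_{jc}$ of the shares, represented in $(-q/2,q/2]$. Accept if and only if
$$\sum_{j:\,|Y_{j1}|\le H}\big(Y_{j1}-n_1(Au)_j\big)\big(Y_{j2}-n_2(Au)_j\big)\le\tau:=\frac{n^2Ld_0^2}{1000},\qquad d_0:=\frac{2\alpha}{\sqrt k}.$$

Since $D$ and $q$ are at most polynomial in $n$, the communication is as claimed.

### 2.3 Privacy

It suffices to consider exactly $m$ users, including the one whose input changes. Adding the messages of other users is post-processing.

The number of rows that none of the $m$ users jams is binomial. Since $n\ge\ln k$, its mean is $D\pi^{m/n}\le eD\pi^\gamma$. As $t$ is at least $e^2$ times this mean, the Chernoff bound shows that the number exceeds $t$ with probability at most $e^{-t}\le\delta/4$.

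Condition on the groups and the jamming pattern, which are independent of the data. Suppose at most $t$ rows are unjammed. The sums in different rows are then independent, and jammed rows are uniform whatever the data.

In an unjammed row, changing one input moves one counter by at most 2. That counter carries discrete Laplace noise, so the row is $2\varepsilon_0$-DP. Advanced composition gives privacy loss at most
$$\frac{\sqrt2\,\varepsilon}{3}+\frac{2\varepsilon^2}{9\ell}\le\varepsilon,$$
with additive term $e^{-\ell}=\delta/4$. Hence the groups and the $2D$ sums are jointly $(\varepsilon,\delta/2)$-DP.

By secure summation, the shuffled messages are within distance $2D\zeta$ of a post-processing of these values. They are therefore DP with parameters $\varepsilon$ and $\delta/2+(1+e^\varepsilon)2D\zeta\le\delta$.

### 2.4 Accuracy

Let $\Lambda$ be the set of rows that none of the $n$ users jams. It contains each row independently with probability $\pi$.

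By Chebyshev's inequality and a union bound, with probability at least $0.99$ all integer sums in these rows lie in $[-H,H]$ before reduction modulo $q$. By the choice of $q$, with probability at least $0.99$ no jammed row has $|Y_{j1}|\le H$. On these events the analyzer's statistic equals $Q=\langle V_1,V_2\rangle$, where $V_c\in\mathbb R^\Lambda$ is the vector of integer sums for group $c$, minus $n_cA_\Lambda u$. It remains to analyze $Q$.

Put $d=|p-u|$, $w=A_\Lambda(p-u)$ and $M=A\operatorname{diag}(p)A^\top$. Given $\Lambda$ and the groups, $V_1$ and $V_2$ are independent with means $n_1w$ and $n_2w$. Their covariances satisfy
$$\Sigma_1,\Sigma_2\preceq\Sigma:=nM_{\Lambda\Lambda}+\sigma^2I.$$
So, conditionally, $\mathbb EQ=n_1n_2|w|^2$ and
$$\operatorname{Var}Q=\operatorname{tr}(\Sigma_1\Sigma_2)+n_1^2w^\top\Sigma_2w+n_2^2w^\top\Sigma_1w\le\|\Sigma\|_F^2+n^2|w|^2\|\Sigma\|_F.\tag{5}$$

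Each of the following holds with probability at least $0.99$ over $\Lambda$ and the groups.

- We have $n_1n_2\ge n^2/5$, because $n\ge C$.
- We have $|w|^2\ge Ld^2/96$. Indeed, by Chernoff and $L\ge1000$, at least $L/48$ of the rows from property 1 of Lemma 1 survive.
- We have $\|\Sigma\|_F=O(n\sqrt L+nLd+\sigma^2\sqrt L)$.

For the last claim, note that $M_{jj}=1$, $\|M\|_F\le C_1D|p|$ and $|p|^2=1/k+d^2$. Hence
$$\mathbb E\|M_{\Lambda\Lambda}\|_F^2\le\pi D+\pi^2\|M\|_F^2=O(L+L^2d^2).$$
Also $\mathbb E|\Lambda|=L$, so Markov's inequality gives the claim.

Fix a small absolute constant $\kappa>0$. For $C$ large enough, (4) and the last claim give
$$\|\Sigma\|_F\le\kappa\, n^2L\max(d,d_0)^2.$$

If $p=u$, then $\mathbb EQ=0$ and $\operatorname{Var}Q\le(1000\kappa\tau)^2$.

If $d_{TV}(p,u)>\alpha$, then $d\ge d_0$, so $\mathbb EQ\ge n^2Ld^2/480\ge2\tau$. In this case (5) gives
$$\operatorname{Var}Q\le\|\Sigma\|_F^2+5\|\Sigma\|_F\,\mathbb EQ=O(\kappa)(\mathbb EQ)^2.$$

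For small $\kappa$, Chebyshev's inequality bounds the conditional error by $0.01$ in both cases. The total error is at most $0.06$.

### 2.5 Choice of $\pi$

Since $\sigma=O((\sqrt{k\pi^\gamma\ell}+\ell)/\varepsilon)$ and $\pi\ge1/k$, equation (4) gives
$$n=O\Big(\frac{\sqrt k}{\alpha^2\sqrt\pi}+\frac{k^{3/4}\pi^{(2\gamma-1)/4}\sqrt\ell}{\alpha\varepsilon}+\frac{\sqrt k\,\ell}{\alpha\varepsilon}\Big).$$
The ratio of the second term to the first increases with $\pi$. It equals 1 at
$$\pi_*=\Big(\frac{\varepsilon^4}{\alpha^4k\ell^2}\Big)^{1/(1+2\gamma)}.$$
Let $\pi$ be the point of $[1/k,1]$ nearest to $\pi_*$.

- If $\pi_*>1$, the larger of the first two terms is $\sqrt k/\alpha^2$.
- If $\pi_*<1/k$, the larger is $k^{1-\gamma/2}\sqrt\ell/(\alpha\varepsilon)$.
- Otherwise both equal the middle term of Theorem 1. ∎

## 3. Two consequences of privacy

We identify laws on a countable set with their mass functions.

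**Lemma 2.** Let $\mu,\mu'$ be the output laws of an $(\varepsilon,\delta)$-DP mechanism on two product distributions that differ in one coordinate. Then $|\mu'-\mu|\le2\varepsilon\mu+r$ pointwise, for some $r\ge0$ with $\|r\|_1\le2\delta$.

*Proof.* By averaging, $\mu$ and $\mu'$ satisfy the DP inequality in both directions. Take $r=(\mu'-e^\varepsilon\mu)_++(e^{-\varepsilon}\mu-\mu')_+$ and use $e^\varepsilon-1\le2\varepsilon$. ∎

**Lemma 3.** Let $B$ be a uniform bit, and let $M$ be the output of an $(\varepsilon,\delta)$-DP mechanism on $a$ independent samples from $p_B$. If $a\,d_{TV}(p_0,p_1)\le\Delta$, then
$$I(B;M)\le72(\varepsilon^2\Delta^2+\delta\Delta).$$

*Proof.* Put $\kappa=4\varepsilon\Delta$. We may assume $\kappa\le1$, since $I(B;M)\le\ln2$. Write $p_1-p_0=d_{TV}(p_0,p_1)(p^+-p^-)$ for distributions $p^\pm$.

Let $\mu_s$ be the output law on samples from $(1-s)p_0+sp_1$. Let $\mu_{i,s}^\pm$ be this law with sample $i$ drawn from $p^\pm$ instead. Then
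$$\dot\mu_s=d_{TV}(p_0,p_1)\sum_{i\le a}(\mu^+_{i,s}-\mu^-_{i,s}).$$
By Lemma 2, $|\dot\mu_s|\le\kappa\mu_s+r_s$, where $r_s\ge0$ and $\|r_s\|_1\le4\delta\Delta$. With $r=\int_0^1r_s\,ds$, Grönwall's inequality gives the pointwise bound
$$h:=|\mu_1-\mu_0|\le e^\kappa(\kappa\mu_0+r)\le3\kappa\mu_0+3r.$$
Now bound relative entropy by $\chi^2$ and use $h\le\mu_0+\mu_1$:
$$I(B;M)\le\frac12\sum\frac{h^2}{\mu_0+\mu_1}\le\frac12\sum(3\kappa h+3r)\le\frac92\kappa^2+6\|r\|_1.$$
The right side is at most $72\varepsilon^2\Delta^2+24\delta\Delta$. ∎

## 4. Public coins: proof of Theorem 3

We split the users at random into two groups whose biases either cancel or add. To tell which, the analyzer must learn about the bias of the large group from that group's private messages. The information accounting is in the spirit of [DGKR, AJM].

Let $h=\lfloor k/2\rfloor$. For $y\in[-1,1]^h$, let $p_y$ give masses $(1+y_j)/k$ and $(1-y_j)/k$ to $2j-1$ and $2j$. An unpaired symbol gets mass $1/k$. Put $\beta=(1-\gamma)/20$ and $\lambda=2\alpha/\beta\le1$.

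Draw $Y$ uniformly from $\{\pm1\}^h$. Assign each user independently to Bob with probability $\beta$, and otherwise to Alice. Alice's users sample from $p_{\lambda\beta Y}$. Bob's users sample from $p_{-\lambda(1-\beta)Y'}$, where $Y'=Y$ in the first experiment and $Y'=-Y$ in the second.

Given $Y$, the users' samples are i.i.d. from $p_{\lambda\beta(1-\beta)(Y-Y')}$. In the first experiment this distribution is uniform. In the second, its distance from uniform is $4\alpha(1-\beta)h/k>\alpha$. So the two acceptance probabilities differ by at least $1/3$.

By Markov's inequality, Alice has at least $\gamma n$ users with probability at least $19/20$. We can therefore fix the public coins and such an assignment so that the difference is still at least $1/4$.

Let $M$ be the union of Alice's messages. It is $(\varepsilon,\delta)$-DP in her samples. Let $X=(X_i)$ be Bob's samples. The analyzer's decision is a randomized function of $(M,X)$. The marginal laws of $M$ and of $X$ are the same in both experiments. So in one experiment, $(M,X)$ is at distance at least $1/8$ from the product of its marginals. There, Pinsker's inequality gives
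$$I(M;X)\ge1/32.\tag{6}$$

Flipping $Y_j$ moves Alice's distribution by $4\alpha/k$ in total variation. Put $\Delta=4\alpha n/k$ and $z=\sqrt k\,\varepsilon\Delta$. By Lemma 3 and $\delta\le\varepsilon/\sqrt k$,
$$I(M;Y_j\mid Y_{-j})\le\iota:=72(z^2+z)/k.$$

**First bound.** The coordinates of $Y$ are independent, so
$$I(M;X)\le I(M;Y)\le\sum_jI(M;Y_j\mid Y_{-j})\le k\iota.$$
By (6), $z=\Omega(1)$, which says that $n=\Omega(\sqrt k/(\alpha\varepsilon))$. It also follows that $\iota=O(z^2/k)=O(\varepsilon^2\alpha^2n^2/k^2)$.

**Second bound.** The index of the pair containing $X_i$ is independent of $(Y,M,X_{<i})$. Given that this index is $j$, the position within the pair is $Y_j$ sent through a binary symmetric channel with correlation at most $\lambda$ in absolute value. Such a channel contracts mutual information by a factor $\lambda^2$ [AG]. Hence
$$I(M;X_i\mid X_{<i})\le\lambda^2\max_jI(M;Y_j\mid X_{<i}).$$
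Given $X_{<i}$, the coordinates of $Y$ remain independent. Also, $M$ and $X$ are independent given $Y$. These two facts give, in turn,
$$I(M;Y_j\mid X_{<i})\le I(M;Y_j\mid X_{<i},Y_{-j})\le I(M;Y_j\mid Y_{-j})\le\iota.$$
By the chain rule and (6), $1/32\le n\lambda^2\iota=O_\gamma(n^3\alpha^4\varepsilon^2/k^2)$. This proves the remaining term. ∎

## 5. Private coins: proof of Theorem 2

As in the local lower bounds of [ACT], we look for directions in which the messages carry little information. In the shuffle model these directions depend on $p$. So we first find one $p$ at which the acceptance probability is strongly curved on a large subspace. This step resembles the partial-colouring arguments of discrepancy theory.

Write $+$ for multiset union and $*$ for the corresponding convolution. Let $R_x$ be the law of the randomizer's output on $x$, and put $R_v=\sum_xv_xR_x$ for $v\in\mathbb R^k$. Let $T(s)\in[0,1]$ be the probability that the analyzer accepts the multiset $s$. The acceptance probability on $p$ is the polynomial $F(p)=\langle T,R_p^{*n}\rangle$.

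### 5.1 A point of large curvature

**Lemma 4.** Let $k\ge4$ and $\alpha\le1/8$. Every private-coin tester has $n\ge2$. Moreover, there are a distribution $p$ with $\min_xp_x\ge1/(2k)$ and a subspace $V\perp\mathbf 1$ of dimension at least $k/4$ such that
$$n(n-1)\,\langle T,R_v*R_v*R_p^{*(n-2)}\rangle\le-\frac{k|v|^2}{32\alpha^2}\qquad\text{for all }v\in V.$$

*Proof.* Let $p$ maximize $F(p)+k|p-u|^2/(64\alpha^2)$ over distributions with $|p_x-1/k|\le4\alpha/k$ for all $x$. The added term is at most $1/4$ on this set. Comparison with $u$ gives $F(p)\ge2/3-1/4>1/3$, so $d_{TV}(p,u)\le\alpha$.

Each tight coordinate contributes $2\alpha/k$ to this distance, so at most $k/2$ coordinates are tight. Let $V$ consist of the zero-sum vectors supported on the other coordinates. Then $\dim V\ge k/2-1\ge k/4$.

Along each $v\in V$, the point $p$ is an interior maximum. So the second derivative of $F$ along $v$ is at most $-k|v|^2/(32\alpha^2)$. This forces $n\ge2$ and is the stated inequality. ∎

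### 5.2 Bounding the curvature

Fix this $p$ and $V$. Let $Z_1,Z_2,\dots$ be i.i.d. with law $R_p$, and put $S_j=Z_1+\dots+Z_j$. For a given $1\le m\le n-1$, define the *score* $f=(f_x)_{x\in[k]}$ by
$$f_x=\frac{R_x*R_p^{*(m-1)}}{R_p^{*m}}-1.$$
It is defined on the support of $S_m$, which contains the support of the numerator because $p_x>0$. For $v\perp\mathbf 1$,
$$R_v*R_p^{*(m-1)}=\langle f,v\rangle\,R_p^{*m}.\tag{7}$$

Call the protocol *$(m,\eta,\delta)$-smooth* if $f=\bar f+e$, where for every $x$
$$\mathbb E\bar f_x(S_m)^2\le4\eta^2,\qquad \mathbb E|e_x(S_m)|\le2\delta.$$
If the messages of $m$ users are $(\varepsilon,\delta)$-DP, then the protocol is $(m,\varepsilon,\delta)$-smooth. To see this, clip $f_x$ to $[-2\varepsilon,2\varepsilon]$ and apply Lemma 2.

Assume now that the protocol is $(m,\eta,\delta)$-smooth with $\delta\le\eta/\sqrt k$. The quadratic form $v\mapsto\mathbb E\langle\bar f,v\rangle^2$ on $V$ has trace at most $4k\eta^2$. So at most $k/8$ of its eigenvalues exceed $32\eta^2$. Let $U\subseteq V$ be the span of the other eigenvectors, so that $\dim U\ge k/8$. For $v\in U$, equation (7) gives
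$$\|R_v*R_p^{*(m-1)}\|_1\le\sqrt{32}\,\eta|v|+2\delta\sqrt k\,|v|\le8\eta|v|.\tag{8}$$

A second bound needs no privacy. For every $h\ge1$ and $v\perp\mathbf 1$,
$$\|R_v*R_p^{*(h-1)}\|_1\le\sqrt{2k/h}\;|v|.\tag{9}$$
Indeed, this signed measure is the image, under the randomizers and the shuffler, of the measure with density $\frac1h\sum_{i\le h}v_{x_i}/p_{x_i}$ relative to $p^{\otimes h}$. That density has mean zero and variance $\frac1h\sum_xv_x^2/p_x\le2k|v|^2/h$.

For $0\le j\le n-1$ and a multiset $s$, define $g_j(s)\in U$ by
$$\langle g_j(s),v\rangle=\big\langle T(s+\cdot),\,R_v*R_p^{*(n-1-j)}\big\rangle\qquad\text{for all }v\in U.$$
Then $(g_j(S_j))_j$ is a martingale, so $\phi(j):=\mathbb E|g_j(S_j)|^2$ is nondecreasing. Convolution with a probability law does not increase the $\ell_1$ norm. Hence (8) and (9) give, for every $s$,
$$|g_j(s)|\le8\eta\quad\text{if }j\le n-m,\qquad\qquad|g_j(s)|^2\le\frac{2k}{n-j}\quad\text{for all }j.\tag{10}$$

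Let $(v_i)$ be an orthonormal basis of $U$. By (7),
$$\sum_i\langle T,R_{v_i}*R_{v_i}*R_p^{*(n-2)}\rangle=\sum_i\mathbb E\big[\langle f(S_m),v_i\rangle\langle g_m(S_m),v_i\rangle\big]=\mathbb E\langle f(S_m),g_m(S_m)\rangle.$$
Apply Lemma 4 to the left side. On the right, write $f=\bar f+e$ and use Cauchy–Schwarz for $\bar f$. This yields the key inequality
$$\frac{k^2}{256\,\alpha^2n^2}\le2\eta\sqrt{k\,\phi(m)}+2k\delta\sup_s|g_m(s)|.\tag{11}$$

### 5.3 Part (a): at most half the users are honest

Take $m=\lfloor n/2\rfloor$. Then $m\le n-m$, so (10) bounds the right side of (11) by $32\eta^2\sqrt k$. Since $256\cdot32<91^2$, we have proved the following.

**Lemma 5.** If the protocol is $(\lfloor n/2\rfloor,\eta,\delta)$-smooth with $\delta\le\eta/\sqrt k$, then $n\ge k^{3/4}/(91\alpha\eta)$.

For $\gamma\le1/2$, robustness gives this smoothness with $\eta=\varepsilon$. Part (a) follows. ∎

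### 5.4 Part (b): an honest majority

Let $\rho=1-\gamma$, $m=\lfloor\gamma n\rfloor$ and $\eta=\varepsilon$. Constants here may depend on $\gamma$ and $\theta$. We bound $\phi(m)$ by interpolating between the two estimates in (10).

Let $G=\sum_{I\subseteq[n-1]}G_I$ be the Hoeffding (Efron–Stein) decomposition of $G=g_{n-1}(S_{n-1})$. Its terms are orthogonal, and for $J\subseteq[n-1]$ we have $\mathbb E[G\mid(Z_i)_{i\in J}]=\sum_{I\subseteq J}G_I$. By symmetry,
$$\phi(|J|)=\sum_{I\subseteq J}\mathbb E|G_I|^2.$$
Including each index in $J$ independently with probability $t$ gives
$$\psi(t):=\mathbb E\,\phi\big(\mathrm{Bin}(n-1,t)\big)=\sum_It^{|I|}\,\mathbb E|G_I|^2.$$

The hypothesis on $\theta$ implies $\theta<1$ and $\rho^\theta>\gamma$. So we can choose constants $t_0\in(0,\rho)$ and $t_2\in(0,1)$ with $t_1:=t_0^\theta t_2^{1-\theta}>\gamma$. The coefficients of $\psi$ are nonnegative, so Hölder's inequality gives
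$$\psi(t_1)\le\psi(t_0)^\theta\,\psi(t_2)^{1-\theta}.$$

We estimate the three values.

- Since $n-m\ge\rho n$, (10) and Hoeffding's inequality give $\psi(t_0)\le64\varepsilon^2+2ke^{-2(\rho-t_0)^2n}$. The last term is $O(k/n^2)$, which is $O(\varepsilon^2)$ by Theorem 3.
- By (10), $\psi(t_2)\le2k\,\mathbb E\big[(1+\mathrm{Bin}(n-1,1-t_2))^{-1}\big]\le2k/((1-t_2)n)$.
- By monotonicity, $\psi(t_1)\ge\phi(m)\Pr[\mathrm{Bin}(n-1,t_1)\ge m]$. This probability is positive for each $n\ge2$ and tends to 1, so it is $\Omega(1)$.

Thus $\phi(m)=O(\varepsilon^{2\theta}(k/n)^{1-\theta})$. Also $\sup|g_m|\le\sqrt{2k/(\rho n)}$ and $k\delta\le\varepsilon^2$. Inequality (11) becomes
$$\frac{k^2}{\alpha^2n^2}=O\Big(\varepsilon^{1+\theta}\sqrt k\,(k/n)^{(1-\theta)/2}+\varepsilon^2\sqrt{k/n}\Big).$$
The first term dominates because $\varepsilon\le1$ and $\theta<1$. Rearranging gives $n^{3+\theta}=\Omega(k^{2+\theta}/(\alpha^4\varepsilon^{2+2\theta}))$. ∎

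## 6. One message: proof of Theorem 4

Take $p$ from Lemma 4 and fix $x$. Each $Z_i$ is now a single message. Put $W_i=R_x(Z_i)/R_p(Z_i)-1$. These variables are i.i.d., have mean zero, and lie in $[-1,2k-1]$. For any $m\le n$, the score of $m$ users is
$$f_x(S_m)=\frac1m\sum_{i\le m}W_i.\tag{12}$$
Privacy bounds the tail of this sum when $m=n$. We turn that tail bound into a variance bound.

**Tail bound.** By Lemma 2 and Markov's inequality,
$$\Pr\Big[\Big|\sum_{i\le n}W_i\Big|>3n\varepsilon\Big]\le2\delta/\varepsilon.$$
Let $X_i=W_i-W_i'$, where $(W_i')$ is an independent copy. Put $s=6n\varepsilon$ and $\omega=8\delta/\varepsilon$. By Lévy's maximal inequality,
$$\Pr\Big[\max_{j\le n}\Big|\sum_{i\le j}X_i\Big|>s\Big]\le\omega.$$
Outside this event every $|X_i|$ is at most $2s$.

Let $\bar X_i=X_i\mathbf 1[|X_i|\le2s]$, and let $S^*$ be the largest absolute partial sum of $\bar X_1,\dots,\bar X_n$. Then $\Pr[X_1\ne\bar X_1]\le\omega$ and $\Pr[S^*>s]\le\omega$.

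The first partial sum to exceed $3js$ in absolute value overshoots by at most $2s$. To pass $3(j+1)s$, the walk must then move by more than $s$. Restarting the walk at that time shows inductively that $\Pr[S^*>3js]\le\omega^j$.

**Moment bound.** Let $r=\min\{n,\lfloor\log_4(1/(2\omega))\rfloor\}$. The assumptions give $1/(2\omega)\ge\delta^{-1/3}\ge4$. Hence $r\ge1$ and $r=\Omega(\min\{n,\ell\})$. Using $j+1\le2^j$ and $4^r\omega\le1/2$,
$$\mathbb E\Big(\sum_{i\le n}\bar X_i\Big)^{2r}\le(3s)^{2r}\sum_{j\ge0}(j+1)^{2r}\omega^j\le2(3s)^{2r}.$$

Now expand the left side. By symmetry, every term has nonnegative expectation. Keeping only the terms in which $r$ distinct indices each appear twice gives the lower bound
$$\binom nr\frac{(2r)!}{2^r}\big(\mathbb E\bar X_1^2\big)^r\ge\Big(\frac{2nr\,\mathbb E\bar X_1^2}{e^2}\Big)^r.$$
Hence $\mathbb E\bar X_1^2=O(n\varepsilon^2/r)$. Since $4k^2\omega\le8\varepsilon^2$ and $r\le n$,
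$$2\,\mathbb EW_1^2=\mathbb EX_1^2\le\mathbb E\bar X_1^2+4k^2\omega=O(n\varepsilon^2/r).$$

**Conclusion.** By (12), the protocol is $(\lfloor n/2\rfloor,\eta,0)$-smooth with $\eta=O(\varepsilon/\sqrt r)$. Lemma 5 gives
$$n=\Omega\Big(\frac{k^{3/4}\sqrt{\min\{n,\ell\}}}{\alpha\varepsilon}\Big).$$
The two cases of this minimum give the two expressions in the theorem. ∎
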